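\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\ep}{\varepsilon}
\newcommand{\hu}{\widehat{u}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
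\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Free boundary CMC disks without a barrier]{Free boundary disks with constant mean curvature in $\RR^3$ without a barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be a closed connected surface of any genus embedded in $\RR^3$. We prove that for almost every $H\in(0,\infty)$, some branched immersed disk of constant mean curvature $H$ and Morse index at most $1$ meets $\Sigma$ orthogonally along its boundary. The corresponding theorems of Struwe, Cheng and Gao--Zhu require $\Sigma$ to be a sphere and $H$ to lie below the mean curvature of a convex barrier. When the principal curvatures of $\Sigma$ are positive and strictly $\frac14$-pinched we obtain every $H\in(0,\infty)$, and for arbitrary $\Sigma$ we obtain every $H$ above an explicit threshold. Spherical bubbles are excluded by a variational property of the mountain pass point, which takes the place of the maximum principle.
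\end{abstract}

\maketitle

\section{Introduction}
Throughout, the constraint $\Sigma$ is a smooth, closed, connected surface embedded in $\RR^3$. It bounds a bounded open set $\Omega$. We write $\eta$ for the unit normal pointing into $\Omega$ and $A$ for the second fundamental form with respect to $\eta$, so that $A\geq0$ when $\Omega$ is convex. Mean curvature means the sum of the principal curvatures, and $\bB$ is the open unit disk. Our first result needs no further hypothesis.

\begin{thm}\label{thm:1}
For almost every $H\in(0,\infty)$ there is a non-constant, free boundary, branched immersion $u:(\overline\bB,\partial\bB)\to(\RR^3,\Sigma)$ of constant mean curvature $H$ whose Morse index is at most $1$.
\end{thm}

Struwe~\cite{St88} proved existence when $\Sigma$ is diffeomorphic to $S^2$, for almost every $H$ below the mean curvature of an enclosing round sphere. Cheng~\cite[Theorem 1.1]{Ch} added the index bound, and allowed any strictly convex barrier $\Sigma'$ enclosing $\Sigma$, with $H<\min H_{\Sigma'}$. Theorem~\ref{thm:1} removes both the upper bound on $H$ and the restriction on the genus. For strictly convex $\Sigma$, Cheng~\cite[Theorem 1.2]{Ch} also obtained \emph{every} $H<\min H_\Sigma$. Our second result gives every $H$ in unbounded ranges. Recall that the reach of $\Sigma$ is the largest $\rho$ for which $(y,t)\mapsto y+t\eta(y)$ embeds $\Sigma\times(-\rho,\rho)$.

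\begin{thm}\label{thm:2}
A disk as in Theorem~\ref{thm:1} exists for every $H$ in each of the following ranges.
\begin{enumerate}
\item[(a)] $H\in(0,\infty)$, if $\Sigma$ is convex and its principal curvatures lie in an interval $[\kappa_0,\kappa_1]$ with $\kappa_1<4\kappa_0$.
\item[(b)] $H>\kappa_1+\sqrt{\kappa_1^2-4\kappa_0\kappa_1}$, if $\Sigma$ is convex and its principal curvatures lie in $[\kappa_0,\kappa_1]$ with $0\leq4\kappa_0\leq\kappa_1$.
\item[(c)] $H>(1+\sqrt5)/\rho$, if $\Sigma$ is arbitrary and has reach $\rho$.
\end{enumerate}
\end{thm}

For instance, (a) applies to every ellipsoid whose longest axis is less than $4^{1/3}$ times its shortest. For a general strictly convex $\Sigma$, our two theorems and~\cite[Theorem 1.2]{Ch} confine the possible exceptions to a null subset of the compact interval $[\min H_\Sigma,2\kappa_1]$. We do not know whether exceptional values ever occur, for convex $\Sigma$ or otherwise.

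The disks in both theorems are smooth solutions of
\begin{equation}\label{eq:cmc}
\left\{\begin{array}{ll}
\Delta u=H\,u_{x^1}\times u_{x^2}&\text{on }\overline\bB,\\
u\in\Sigma\ \text{ and }\ u_r\perp T_u\Sigma&\text{on }\partial\bB.
\end{array}\right.
\end{equation}
A non-constant solution is automatically weakly conformal, and is an immersion away from finitely many branch points; see~\cite[Section 1]{Ch}. As in~\cite{St88} and~\cite[Theorem 1.1]{Ch}, only the boundary is constrained, and the interior of the disk may cross $\Sigma$. Since we use no barrier, we make no assertion about the location of the image. The index refers to the functional
\[
E_H=D(u)+H\cdot V,\qquad D(u)=\frac12\int_\bB|\nabla u|^2,
\]
where $V$ is the signed volume swept out by a path of maps from a constant to $u$. A different path can change $V$ by an integer multiple of $|\Omega|$.

The min-max approach to~\eqref{eq:cmc} started with the case $H=0$, treated by Struwe~\cite{St84} and, in general ambient spaces, by Fraser~\cite{Fr}, both following Sacks--Uhlenbeck~\cite{SU}. The paper~\cite{Ch}, on whose analytic results we rely, adapts the construction of constant mean curvature spheres by Cheng--Zhou~\cite{CZ}. It was extended to capillary boundary conditions by Cheng~\cite{Ch2}, and recently to variable mean curvature and contact angle in arbitrary codimension by Gao--Zhu~\cite{GZ}. In a closed ambient manifold the theorem of~\cite{GZ} yields either a disk or a sphere. In order to obtain a disk in $\RR^3$, both~\cite{Ch2} and~\cite{GZ} keep the convex barrier, the resulting upper bound on $H$, and a topological hypothesis that makes $\Sigma$ a sphere.

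Other methods reach beyond the barrier, with different conclusions. B\"urger--Kuwert~\cite{BK} minimize among disks of prescribed volume, so that $H$ arises as a Lagrange multiplier. Fall~\cite{Fa} constructs embedded disks with very large $H$ by perturbing small hemispheres. The min-max theory of Li--Zhou--Zhu~\cite{LZZ} allows any $H$, for generic metrics, but does not prescribe the topological type.

\subsection*{Outline of proofs}
The barrier in~\cite{St88,Ch} prevents approximate solutions from degenerating to a round sphere of radius $2/H$. On such a sphere $E_H$ takes the value
\[
\sigma_H:=\frac{16\pi}{3H^2}.
\]
We replace the degree one sweepouts of those papers by paths that run from a constant map to the set $\{E_H<0\}$. Such paths exist in every genus, and a family of spherical caps shows that their min-max value $\omega$ is less than $\sigma_H$. A strict inequality of this kind is the key step in the solution of Rellich's conjecture by Brezis--Coron~\cite{BC84}; see also Struwe~\cite{St86}. Here it does not exclude spheres by a mere count of energy. When $\Sigma$ has genus zero the volume is multivalued, and a sphere attached to a constant map can have any of the energies $\sigma_H-mH|\Omega|$, $m\in\ZZ$.

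We therefore use the position of the critical point as well as its level. Working with the perturbed functional $E$ of~\cite{Ch} and Struwe's monotonicity trick~\cite{St88}, we find a critical point of index at most $1$ in the closure of the component $\cW$ of $\{E<\omega\}$ that contains the initial constant. The connectedness argument used for this is in the spirit of Hofer~\cite{Ho}. If the critical point carried a spherical bubble, then deflating the bubble and inflating it would \emph{both} lower the energy by more than $\omega$. Every nearby point of $\cW$ could follow one of these two routes down to $\{E<0\}$, which contradicts the definition of $\omega$. We call the absence of such two-sided descents \emph{shallowness}. It is insensitive to the ambiguity in $V$ and is inherited by blow-up limits, so neither an energy identity nor an $L^\infty$-bound is needed.

For Theorem~\ref{thm:2} we approximate $H$ by values covered by Theorem~\ref{thm:1}. Shallowness again excludes spheres, so only an area bound is missing. As in~\cite{Ch}, it comes from the index and the Hersch trick. The new difficulty is that the disk may arrive at $\Sigma$ from outside, where the boundary term of the second variation has the unfavorable sign. We bound the length of that part of the boundary by a multiple of the area, which can be absorbed in the stated ranges.

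\subsection*{Organization}
Section~\ref{sec:functional} sets up the perturbed functional, and Section~\ref{sec:estimates} contains the estimates for its critical points. Section~\ref{sec:index} treats the index and introduces shallowness. The min-max construction is in Section~\ref{sec:existence}. Theorems~\ref{thm:1} and~\ref{thm:2} are proved at the ends of Sections~\ref{sec:limit} and~\ref{sec:every}, respectively.

\section{The perturbed functional}\label{sec:functional}
We quote several results from~\cite{Ch}, with the numbering of the arXiv version, always taking the function $f$ there to be constant. That paper assumes $\Sigma\cong S^2$ in order to join every map to a constant and to construct sweepouts of degree one. We use neither fact. The proofs of the results we quote do not involve the genus, since they rest on local coordinates near $\Sigma$ and on Stokes' theorem. We fix an exponent $p\in(2,3)$, close to $2$ depending only on $\Sigma$, as at the beginning of~\cite[Section 4]{Ch}. We also fix $\zeta\in C_c^\infty(\bB;[0,1])$ with $\zeta=1$ on $\{|x|\leq\frac12\}$.

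\subsection{The enclosed volume}
Let
\[
\cM=\{u\in W^{1,p}(\bB;\RR^3)\ |\ u(\partial\bB)\subseteq\Sigma\}.
\]
This is a closed submanifold of $W^{1,p}$, and the $W^{1,p}$-norm makes it a complete Finsler manifold. A field $\psi$ along $u$ is \emph{admissible} if $\psi\in T_u\Sigma$ on $\partial\bB$. For a piecewise $C^1$ path $\gamma:[0,1]\to\cM$, put
\[
\Vol(\gamma)=\int_0^1\!\!\int_\bB\langle\gamma_t,\gamma_{x^1}\times\gamma_{x^2}\rangle\,dx\,dt.
\]

\begin{lemm}[{\cite[Section 2.2]{Ch}}]\label{lem:volume}
$\Vol$ extends to continuous paths. It is additive under concatenation and invariant under homotopies with fixed ends. Moreover:
\begin{enumerate}
\item[(a)] If $\gamma$ and $\widetilde\gamma$ start at constant maps and end at the same map, then $\Vol(\gamma)-\Vol(\widetilde\gamma)\in|\Omega|\ZZ$.
\item[(b)] There are $\delta_0,C>0$ such that any $u,u'\in\cM$ with $\|u-u'\|_\infty<\delta_0$ are joined by a path $l$ with $|\Vol(l)|\leq C\|u-u'\|_\infty\big(D(u)+D(u')\big)$.
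\end{enumerate}
\end{lemm}

Let $\cM^0$ be the component of $\cM$ containing the constant maps, and define
\[
\cX=\big\{\hu=(u,V)\in\cM^0\times\RR\ \big|\ V\in\Vol(\gamma)+|\Omega|\ZZ\text{ for a path $\gamma$ from a constant to }u\big\}.
\]
Then $\cX$ is closed in $\cM\times\RR$ and is a covering space of $\cM^0$, possibly disconnected. Along the lift of a path $\gamma$, the coordinate $V$ changes by $\Vol(\gamma)$. We give $\cX$ the lifted Finsler structure, which is complete. Fix $y_0\in\Sigma$ and take $o=(y_0,0)$ as base point.

\subsection{First variation and a Palais--Smale condition}
For $\ep\in[0,1]$ and $H>0$, set
\begin{gather*}
L_\ep(\xi)=\frac{|\xi|^2}{2}+\frac{\ep^{p-2}}{p}\big((1+|\xi|^2)^{p/2}-1\big),\qquad D_\ep(u)=\int_\bB L_\ep(\nabla u),\\
E_{\ep,H}(u,V)=D_\ep(u)+HV.
\end{gather*}
Locally on $\cX$, this differs by a constant from the functional of~\cite{Ch}. Note that
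\begin{equation}\label{eq:coercive}
L_\ep(\xi)\geq\frac{|\xi|^2}{2}+\frac{\ep^{p-2}}{p}|\xi|^p.
\end{equation}
With $a_\ep(u)=1+\ep^{p-2}(1+|\nabla u|^2)^{\frac p2-1}$, the Euler--Lagrange system is
\begin{equation}\label{eq:EL}
\left\{\begin{array}{ll}
\Div\big(a_\ep(u)\nabla u\big)=H\,u_{x^1}\times u_{x^2}&\text{on }\overline\bB,\\
u\in\Sigma\ \text{ and }\ u_r\perp T_u\Sigma&\text{on }\partial\bB.
\end{array}\right.
\end{equation}
A map $u\in C^\infty(\overline\bB;\RR^3)$ satisfying~\eqref{eq:EL} will be called an \emph{$(\ep,H)$-solution}. For $\ep=0$ the system is~\eqref{eq:cmc}.

\begin{prop}[{\cite[Lemma 2.4, Propositions 2.5 and 3.1]{Ch}}]\label{prop:basic}
Let $\ep\in(0,1]$ and $H>0$.
\begin{enumerate}
\item[(a)] $E_{\ep,H}$ is of class $C^2$ on $\cX$.
\item[(b)] A sequence in $\cX$ along which $D_\ep$ and $|E_{\ep,H}|$ are bounded and $\|\delta E_{\ep,H}\|\to0$ has a convergent subsequence.
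\item[(c)] If $(u,V)$ is a critical point of $E_{\ep,H}$, then $u$ is an $(\ep,H)$-solution.
\end{enumerate}
\end{prop}

In (b), the cited result gives convergence of the maps. The bound on $|E_{\ep,H}|$ keeps the coordinate $V$ bounded.

\section{Estimates for critical points}\label{sec:estimates}
The constants in this section do not depend on $\ep$.

\begin{prop}\label{prop:holder}
Given $H_1>0$, there are $r_0,C>0$ such that the following holds. If $u$ is an $(\ep,H)$-solution with $\ep\in[0,1]$ and $0<H\leq H_1$, and if $r\in(0,r_0]$ satisfies $r\|\nabla u\|_\infty\leq1$, then
\[
[\nabla u]_{C^{0,1/2}(\overline\bB)}\leq Cr^{-3/2}.
\]
\end{prop}
\begin{proof}
The hypothesis gives $r^2\int_{\bB_r(x)\cap\bB}|\nabla u|^4\leq\pi$ for every $x\in\overline\bB$. Under this condition, the boundary and interior estimates of~\cite[Proposition 3.4, Remarks 3.5 and 3.8]{Ch}, with $q=4$, provide $\theta=\theta(\Sigma)>0$ and $C=C(\Sigma,p,H_1)$ such that
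\[
r^{3/2}\|\nabla^2u\|_{L^4(\bB_{\theta r}(x)\cap\bB)}\leq C\quad\text{for all }x\in\overline\bB.
\]
Morrey's inequality handles pairs of points at distance less than $\theta r$. The gradient bound handles all other pairs.
\end{proof}

\begin{lemm}\label{lem:gap}
Given $H_1>0$, there is $\beta>0$ such that every non-constant $(\ep,H)$-solution with $\ep\in[0,1]$ and $0<H\leq H_1$ satisfies $\|\nabla u\|_\infty\geq\beta$.
\end{lemm}
\begin{proof}
We may assume that $m:=\|\nabla u\|_\infty\leq1$, so that $1\leq a_\ep(u)\leq3$. There is $C=C(\Sigma)$ with $|\langle\eta(y),y-y'\rangle|\leq C|y-y'|^2$ for all $y,y'\in\Sigma$. Take $x'\in\partial\bB$, multiply~\eqref{eq:EL} by $u-u(x')$, and integrate by parts. Since $|u-u(x')|\leq2m$ and $u_r$ is parallel to $\eta(u)$ on $\partial\bB$, we get
\[
\int_\bB|\nabla u|^2\leq Hm\int_\bB|\nabla u|^2+3Cm\int_{\partial\bB}|u-u(x')|^2.
\]
The average of the last integral over $x'\in\partial\bB$ equals $2\int_{\partial\bB}|u-\bar u|^2$, where $\bar u$ is the mean of $u$ on $\partial\bB$. This is at most $2\int_\bB|\nabla u|^2$ by the trace Poincar\'e inequality. Hence $1\leq(H_1+6C)m$.
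\end{proof}

We also record the identity for inner variations. Let $\xi$ be a smooth vector field on $\overline\bB$ tangent to $\partial\bB$. The field $du(\xi)$ is admissible and orthogonal to $u_{x^1}\times u_{x^2}$. Testing~\eqref{eq:EL} against it gives, with summation over $i,k\in\{1,2\}$,
\begin{equation}\label{eq:inner}
\int_\bB a_\ep(u)\langle u_{x^i},u_{x^k}\rangle\,\partial_i\xi^k-L_\ep(\nabla u)\Div\xi=0.
\end{equation}

\section{Second variation, index and shallowness}\label{sec:index}
\subsection{The index}
At an $(\ep,H)$-solution $u$, the second variation in an admissible direction $\psi$ is given by~\cite[(4.1)]{Ch}:
\begin{equation}\label{eq:second}
\begin{split}
\delta^2E_{\ep,H}(u)(\psi,\psi)={}&\int_\bB a_\ep(u)|\nabla\psi|^2+(p-2)\big(a_\ep(u)-1\big)\frac{\langle\nabla u,\nabla\psi\rangle^2}{1+|\nabla u|^2}\\
&+H\int_\bB\langle\psi,\psi_{x^1}\times u_{x^2}+u_{x^1}\times\psi_{x^2}\rangle+\int_{\partial\bB}a_\ep(u)\langle u_r,\eta\rangle A(\psi,\psi).
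\end{split}
\end{equation}
For $\ep\in[0,1]$, the index $\Ind_{\ep,H}(u)$ is the largest dimension of a space of smooth admissible fields on which this form is negative definite. The Morse index in Theorem~\ref{thm:1} is $\Ind_{0,H}$.

The next lemma says that a critical point of index at least $2$ touches only one component of the sublevel set.

\begin{lemm}\label{lem:index2}
Let $\ep>0$, and let $\hu=(u,V)$ be a critical point of $E=E_{\ep,H}$ with $E(\hu)=c$ and $\Ind_{\ep,H}(u)\geq2$. Then there are an open neighborhood $\cO$ of $\hu$ and a component $\cW_*$ of $\{E<c\}$ such that
\[
\cO\cap\{E<c\}\subseteq\cW_*\qquad\text{and}\qquad\cO\cap\{E\leq c\}\subseteq\overline{\cW_*}.
\]
\end{lemm}
\begin{proof}
Work in a chart centered at $\hu$, and let $\Pi$ be a plane on which the Hessian at $0$ is negative definite. Since $E$ is $C^2$, there is $r>0$ such that the Hessian is negative definite on $\Pi$ at every point of the ball of radius $2r$. In particular $E<c$ on the circle $S=\{\xi\in\Pi\ |\ \|\xi\|=r\}$. Choose a ball $\cO$ about $0$, of radius less than $r$, such that $E<c$ on $\cO+S$. This set is connected, so it lies in one component $\cW_*$ of $\{E<c\}$.

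Given $z\in\cO$ with $E(z)\leq c$, pick $\xi\in S$ with $\delta E(z)(\xi)\leq0$. By strict concavity, $E(z+t\xi)<E(z)$ for $0<t\leq1$. Since $z+\xi\in\cW_*$, all these points belong to $\cW_*$. Both inclusions follow.
\end{proof}

\subsection{Shallow solutions}
Let $U\subseteq\RR^2$ be open. For $u\in W^{1,p}_{\mathrm{loc}}(U;\RR^3)$ and $w\in C_c^\infty(U;\RR^3)$, define
\[
P_{\ep,H}(u;w)=\int_U\big[L_\ep(\nabla u+\nabla w)-L_\ep(\nabla u)\big]+H\int_0^1\!\!\int_U\big\langle w,(u+sw)_{x^1}\times(u+sw)_{x^2}\big\rangle\,dx\,ds.
\]
This depends on $u$ only through $\nabla u$ on $\supp w$. For $\ep=0$ it is invariant under orientation preserving conformal changes of variable. If $U=\bB$ and $\hu=(u,V)\in\cX$, we write $t\mapsto\hu+tw$ for the lift through $\hu$ of the line $t\mapsto u+tw$. Then
\begin{equation}\label{eq:line}
E_{\ep,H}(\hu+tw)=E_{\ep,H}(\hu)+P_{\ep,H}(u;tw).
\end{equation}

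\begin{defi}
Let $u$ be a smooth solution on $U$ of the differential equation in~\eqref{eq:EL}, and let $c>0$. We call $u$ \emph{$c$-shallow} if there is no $w\in C_c^\infty(U;\RR^3)$ for which $P(t)=P_{\ep,H}(u;tw)$ satisfies
\begin{equation}\label{eq:descent}
P''(0)<0,\qquad P(t)<0\ \text{ for }0<|t|\leq1,\qquad\max\{P(-1),P(1)\}<-c.
\end{equation}
\end{defi}

A $c$-shallow solution is $c'$-shallow for every $c'\geq c$. The equation implies $P(0)=P'(0)=0$. Among functions with $P(0)=P'(0)=0$, condition~\eqref{eq:descent} is open in $C^2([-1,1])$.

\begin{lemm}\label{lem:sphere}
Let $v:\RR^2\to\RR^3$ be a non-constant smooth solution of $\Delta v=Hv_{x^1}\times v_{x^2}$ with finite Dirichlet energy. Then $v$ is not $c$-shallow for any $c<\sigma_H$.
\end{lemm}
\begin{proof}
By~\cite[Lemma A.1]{BC85}, $v$ is a rational function of some degree $k\geq1$ followed by an inverse stereographic projection onto a sphere of radius $2/H$. In particular
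\[
D:=\frac12\int_{\RR^2}|\nabla v|^2=\frac{16\pi k}{H^2}\geq3\sigma_H.
\]
After subtracting a constant we have $|v|=O(|x|^{-1})$ and $|\nabla v|=O(|x|^{-2})$ at infinity. Let $w_R=\zeta(\cdot/R)v$. As $R\to\infty$, $w_R\to v$ uniformly and $\nabla w_R\to\nabla v$ in $L^2$. Testing the equation against $w_R$ therefore gives $H\int\langle v,v_{x^1}\times v_{x^2}\rangle=-2D$.

The function $P_{0,H}(v;tw_R)$ is a polynomial of the form $t^2(\alpha_R+\beta_Rt)$. Its coefficients converge to those of
\[
D\big((1+t)^2-1\big)-\frac{2D}{3}\big((1+t)^3-1\big)=-Dt^2\Big(1+\frac{2t}{3}\Big).
\]
On $[-1,1]$ we have $D(1+\frac{2t}3)\geq\frac D3\geq\sigma_H>c$. Hence $\alpha_R+\beta_Rt<-c$ on $[-1,1]$ for large $R$, and $w_R$ satisfies~\eqref{eq:descent}.
\end{proof}

\section{Existence of critical points of the perturbed functional}\label{sec:existence}
For $\ep\in(0,1]$ and $H>0$, define
\begin{gather*}
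\cP_{\ep,H}=\{\gamma\in C^0([0,1];\cX)\ |\ \gamma(0)=o,\ E_{\ep,H}(\gamma(1))<0\},\\
\omega_\ep(H)=\inf_{\gamma\in\cP_{\ep,H}}\ \max_{t\in[0,1]}E_{\ep,H}(\gamma(t)).
\end{gather*}
The class $\cP_{\ep,H}$ is non-empty. Indeed, if $w\in C_c^\infty(\bB;\RR^3)$ satisfies $\int\langle w,w_{x^1}\times w_{x^2}\rangle<0$, then $E_{\ep,H}(o+tw)\to-\infty$ as $t\to\infty$, because $p<3$.

The function $E_{\ep,H}/H=D_\ep/H+V$ does not increase when $H$ increases or $\ep$ decreases. The class $\cP_{\ep,H}$ can only grow under these changes. Hence $\omega_\ep(H)/H$ is non-increasing in $H$ and non-decreasing in $\ep$. Setting $\omega_*(H)=\lim_{\ep\to0}\omega_\ep(H)$, we obtain
\begin{equation}\label{eq:monotone}
\omega_*(H')\leq\frac{H'}{H}\,\omega_*(H)\quad\text{for }H'\geq H.
\end{equation}

\subsection{Bounds on the min-max value}
\begin{lemm}\label{lem:lower}
For $\ep\in(0,1]$ and $H>0$, every point of $\cX$ lying over a constant map is a local minimum of $E_{\ep,H}$. Moreover, $\omega_\ep(H)>0$.
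\end{lemm}
\begin{proof}
Consider the set of $(u,V)\in\cX$ with $D_\ep(u)\leq s$. There $\osc u\leq C_\ep s^{1/p}$, by~\eqref{eq:coercive} and Morrey's inequality. Fix $s>0$ small, and apply Lemma~\ref{lem:volume}(b) to $u$ and one of its boundary values. This gives an integer $m$ with
\[
\big|V-m|\Omega|\big|\leq\min\Big\{\frac{D(u)}{2H},\frac{|\Omega|}{4}\Big\}.
\]
Thus $m$ is locally constant on this set, and $E_{\ep,H}\geq mH|\Omega|+\frac12D_\ep$ there, with equality over the constant maps. This proves the first claim.

Along a path in $\cP_{\ep,H}$, we have $m=0$ and $E_{\ep,H}\geq\frac12D_\ep\geq0$ up to the first time at which $D_\ep=s$. Such a time exists because the path ends at negative energy. Therefore $\omega_\ep(H)\geq s/2$.
\end{proof}

\begin{prop}\label{prop:upper}
For every $H>0$ we have $\omega_*(H)<\sigma_H$.
\end{prop}
\begin{proof}
After an orientation preserving rigid motion, $y_0=0$, and near $0$ the surface $\Sigma$ is a graph $y^3=g(y')$ with $g(0)=0$ and $\nabla g(0)=0$. For small $r>0$, define the shear
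\[
\Psi(y',y^3)=\Big(y',\ y^3+\zeta\Big(\frac{y'}{2r}\Big)g(y')\Big).
\]
It preserves the volume form, and maps the flat disk $\{|y'|\leq r,\ y^3=0\}$ into $\Sigma$. It is the identity outside the cylinder $Z=\{|y'|<2r\}$, and $|d\Psi-\mathrm{Id}|\leq Cr$. Here and below $C$ depends only on $\Sigma$.

For $h\geq0$, let
\[
k_h(x)=\frac{\big(r(r^2+h^2)\,x,\ -r^2h(1-|x|^2)\big)}{r^2+h^2|x|^2},\qquad x\in\overline\bB.
\]
Then $k_0(x)=(rx,0)$. For $h>0$, the map $k_h$ agrees with $k_0$ on $\partial\bB$, and conformally parametrizes the spherical cap of height $h$ below the plane $\{y^3=0\}$. Thus $D(k_h)=\pi(r^2+h^2)$. The caps move in the direction opposite to $(k_h)_{x^1}\times(k_h)_{x^2}$, so the signed volume swept out between $k_0$ and $k_h$ is $-\frac\pi6h(3r^2+h^2)$. A round sphere centered on the $y^3$-axis has area at most $16\pi r^2$ inside $Z$. Consequently
\[
D(\Psi\circ k_h)\leq\pi(r^2+h^2)+Cr^3\quad\text{for all }h\geq0.
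\]

Let $\gamma$ be the lift, starting at $o$, of the path that first runs through $\Psi\circ(tk_0)$ for $0\leq t\leq1$, and then through $\Psi\circ k_h$ for $0\leq h\leq7/H$. On the first part $V=0$ and $E_{0,H}\leq\pi r^2+Cr^3$. On the second part,
\[
E_{0,H}\leq\pi h^2\Big(1-\frac{Hh}{6}\Big)+\pi r^2\Big(1-\frac{Hh}{2}\Big)+Cr^3.
\]
The first term increases on $[0,4/H]$ and attains its maximum $\sigma_H$ at $h=4/H$. Hence
\[
E_{0,H}\leq\begin{cases}\dfrac{9\pi}{2H^2}+\pi r^2+Cr^3&\text{if }h\leq3/H,\\[2mm]
\sigma_H-\dfrac{\pi r^2}{2}+Cr^3&\text{if }h\geq3/H.\end{cases}
\]
Since $\frac92<\frac{16}3$, we can fix $r$ so small that $\max E_{0,H}\circ\gamma<\sigma_H$ and $E_{0,H}<0$ at the endpoint $h=7/H$. The maps along $\gamma$ are bounded in $C^1$, so $E_{\ep,H}\to E_{0,H}$ uniformly along $\gamma$ as $\ep\to0$. For small $\ep$ we thus have $\gamma\in\cP_{\ep,H}$ and $\omega_*(H)\leq\omega_\ep(H)<\sigma_H$.
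\end{proof}

\subsection{A shallow critical point of index at most one}
Fix $\ep\in(0,1]$, $H>0$ and $\Lambda\geq0$, and assume that
\begin{equation}\label{eq:derivative}
H'\mapsto\frac{\omega_\ep(H')}{H'}\ \text{ is differentiable at $H$, with derivative at least $-\Lambda$.}
\end{equation}
Write $E=E_{\ep,H}$, $\omega=\omega_\ep(H)$ and $C_0=(\Lambda+2)H^2$. By Proposition~\ref{prop:basic}(b), the set
\[
\cK=\{\hu\in\cX\ |\ \delta E(\hu)=0,\ E(\hu)=\omega,\ D_\ep(u)\leq C_0+1\}
\]
is compact. We do not yet know that it is non-empty, and we use the convention $\dist(\cdot,\emptyset)=\infty$. Let $\cW$ be the component of $\{E<\omega\}$ containing $o$. It is open and path connected, so the definition of $\omega$ gives
\begin{equation}\label{eq:well}
E\geq0\quad\text{on }\cW.
\end{equation}

The following deformation lemma is a form of Struwe's monotonicity trick~\cite{St88}.

\begin{lemm}\label{lem:deform}
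For every open set $\cU\supseteq\cK$, some path in $\cP_{\ep,H}$ is contained in $\{E<\omega\}\cup\cU$.
\end{lemm}
\begin{proof}
Let $H_k=H-\frac1k$. By~\eqref{eq:derivative}, for large $k$ there is $\gamma_k\in\cP_{\ep,H_k}\subseteq\cP_{\ep,H}$ along which
\[
\frac EH+\frac{D_\ep}{kHH_k}=\frac{E_{\ep,H_k}}{H_k}\leq\frac\omega H+\frac{\Lambda+2}{k}.
\]
Hence, along $\gamma_k$,
\begin{equation}\label{eq:good}
E\leq\omega+\frac{H(\Lambda+2)}{k},\qquad\text{and}\qquad D_\ep\leq C_0\ \text{ wherever }E\geq\omega.
\end{equation}

Choose $\tau>0$ so that $\{\dist(\cdot,\cK)\leq2\tau\}\subseteq\cU$, and so that $D_\ep\leq C_0+1$ within distance $\tau$ of $\{D_\ep\leq C_0\}$. The latter is possible because $D_\ep$ is Lipschitz on sets where $\|\nabla u\|_p$ is bounded. By Proposition~\ref{prop:basic}(b), there is $\alpha>0$ such that $\|\delta E\|>\alpha$ on the closed set
\[
\cN=\{D_\ep\leq C_0+1,\ \ \omega\leq E\leq\omega+\alpha,\ \ \dist(\cdot,\cK)\geq\tau\}.
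\]
A partition of unity yields a locally Lipschitz vector field $Y$ on $\cX$ with $Y(o)=0$, with $\|Y\|\leq1$ and $\delta E(Y)\leq0$ everywhere, and with $\delta E(Y)\leq-\alpha$ on $\cN$. Its flow exists for all time by completeness. If $\Phi$ denotes the time-$\tau$ map, then $\Phi\circ\gamma_k\in\cP_{\ep,H}$.

Take $k$ with $H(\Lambda+2)/k<\min\{\alpha,\alpha\tau\}$. Suppose some point $\Phi(\gamma_k(t))$ lies outside $\{E<\omega\}\cup\cU$. The trajectory from $\gamma_k(t)$ to this point has length at most $\tau$, and $E\geq\omega$ along it. By~\eqref{eq:good} and the choice of $\tau$, it stays in $\cN$. Then $E$ drops by at least $\alpha\tau$ along it, which contradicts~\eqref{eq:good}.
\end{proof}

\begin{prop}\label{prop:critical}
Under~\eqref{eq:derivative}, there is a non-constant $(\ep,H)$-solution $u$ which is $\omega_\ep(H)$-shallow and satisfies $D_\ep(u)\leq C_0+1$ and $\Ind_{\ep,H}(u)\leq1$.
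\end{prop}
\begin{proof}
\textbf{Step 1: Some point of $\cK\cap\overline\cW$ has index at most $1$.}
Suppose not, and let $\cK_1=\cK\cap\overline\cW$. Apply Lemma~\ref{lem:index2} at each point of $\cK_1$. Each of the resulting neighborhoods meets $\cW$, so the component $\cW_*$ is always $\cW$. The union $\cO$ of these neighborhoods therefore satisfies
\[
\cO\cap\{E<\omega\}\subseteq\cW,\qquad\cO\cap\cK=\cK_1.
\]
Thus $\cK_2=\cK\setminus\cK_1$ is compact, and it is disjoint from $\overline\cW$. Choose disjoint open sets $\cU_1\supseteq\cK_1$ and $\cU_2\supseteq\cK_2$ with $\cU_1\subseteq\cO$ and $\cU_2\cap\cW=\emptyset$. Either may be empty. The open sets
\[
\cW\cup\cU_1\qquad\text{and}\qquad\big(\{E<\omega\}\setminus\cW\big)\cup\cU_2
\]
are disjoint. By Lemma~\ref{lem:deform}, their union contains a path from $\cP_{\ep,H}$. This path starts in the first set and, by~\eqref{eq:well}, ends in the second. That is impossible.

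\smallskip
\noindent\textbf{Step 2: Every $\hu=(u,V)\in\cK\cap\overline\cW$ is non-constant and $\omega$-shallow.}
Take $\hu_k\in\cW$ converging to $\hu$. Since $E(\hu_k)<E(\hu)$, the point $\hu$ is not a local minimum, and $u$ is non-constant by Lemma~\ref{lem:lower}.

Suppose $w$ satisfies~\eqref{eq:descent} with $c=\omega$, and let $f_k(t)=E(\hu_k+tw)$. Since $\nabla u_k\to\nabla u$ in $L^p$, differentiating~\eqref{eq:line} under the integral sign shows that $f_k\to\omega+P$ in $C^2([-1,1])$. Choose $t_0\in(0,1)$ with $P''<0$ on $[-t_0,t_0]$. For large $k$,
\[
f_k''<0\ \text{ on }[-t_0,t_0],\qquad f_k(t)<\omega\ \text{ for }t_0\leq|t|\leq1,\qquad f_k(\pm1)<0.
\]
Fix such a $k$. Replacing $w$ by $-w$ if necessary, we may assume that $f_k'(0)\leq0$. Then $f_k\leq f_k(0)<\omega$ on $[0,t_0]$, and hence $f_k<\omega$ on $[0,1]$. It follows that $\hu_k+w\in\cW$. Since $f_k(1)<0$, this contradicts~\eqref{eq:well}.
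\end{proof}

\begin{prop}\label{prop:sequence}
For almost every $H>0$ there are $\ep_j\to0$ and non-constant $(\ep_j,H)$-solutions $u_j$ such that $\sup_jD_{\ep_j}(u_j)<\infty$, $\Ind_{\ep_j,H}(u_j)\leq1$, and $u_j$ is $\omega_{\ep_j}(H)$-shallow.
\end{prop}
\begin{proof}
The functions $\varphi_j(H)=\omega_{1/j}(H)/H$ are positive and non-increasing, and $\varphi_j\leq\varphi_1$. They are all differentiable outside a null set. For $0<H_1<H_2$, Fatou's lemma gives
\[
\int_{H_1}^{H_2}\liminf_{j\to\infty}(-\varphi_j')\leq\liminf_{j\to\infty}\varphi_j(H_1)\leq\varphi_1(H_1)<\infty.
\]
So for almost every $H$, condition~\eqref{eq:derivative} holds with a single $\Lambda$ along a subsequence of $\ep=1/j$. Now apply Proposition~\ref{prop:critical}.
\end{proof}

\section{Passage to the limit as $\ep\to0$}\label{sec:limit}
We need the following removable singularity theorem, which goes back to~\cite[Theorem 1.10]{Fr} when $H=0$.

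\begin{lemm}[{\cite[Lemma 6.1]{Ch}}]\label{lem:remove}
Let $x_0\in\partial\bB$. A smooth solution of~\eqref{eq:cmc} on $\overline\bB\setminus\{x_0\}$ with finite Dirichlet energy extends smoothly to $\overline\bB$.
\end{lemm}

The next proposition allows $\ep_j=0$, so that it serves for both main theorems.

\begin{prop}\label{prop:limit}
Let $H_j\to H>0$, let $\ep_j\in[0,1]$ tend to $0$, and let $0<c<\sigma_H$. Suppose that $u_j$ are non-constant, $c$-shallow $(\ep_j,H_j)$-solutions with
\[
\sup_jD_{\ep_j}(u_j)<\infty,\qquad\Ind_{\ep_j,H_j}(u_j)\leq1.
\]
Then there is a non-constant, $c$-shallow $(0,H)$-solution $u$ with $\Ind_{0,H}(u)\leq1$.
\end{prop}
\begin{proof}
We pass to subsequences without comment, and identify $\RR^2$ with the complex plane.

\smallskip
\noindent\textbf{Step 1: Rescaling.}
Let $x_j\in\overline\bB$ be a maximum point of $|\nabla u_j|$, and put $t_j=|\nabla u_j(x_j)|^{-1}$. By Lemma~\ref{lem:gap}, $t_j\leq1/\beta$. We define a domain $U$ and conformal maps $F_j$ according to three cases.
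\begin{enumerate}
\item[(I)] If $\inf t_j>0$, let $U=\bB$ and $F_j=\mathrm{id}$.
\item[(II)] If $t_j\to0$ and $(1-|x_j|)/t_j\to\infty$, let $U=\RR^2$ and $F_j(z)=x_j+t_jz$.
\item[(III)] If $t_j\to0$ and $(1-|x_j|)/t_j$ is bounded, let $U$ be the upper half-plane and
\[
F_j(z)=\frac{x_j}{|x_j|}\cdot\frac{2\sqrt{-1}-t_jz}{2\sqrt{-1}+t_jz},
\]
which maps $U$ onto $\bB$.
\end{enumerate}
Let $\mu_j=|F_j'|$. In (II) and (III) we have $\mu_j/t_j\to1$ and $F_j''/F_j'\to0$ locally uniformly on $\overline U$. In every case the points $F_j^{-1}(x_j)$ are bounded.

Put $v_j=u_j\circ F_j$, subtracting the constant $u_j(x_j)$ in case (II). Proposition~\ref{prop:holder}, with $r=\min\{t_j,r_0\}$, bounds $v_j$ in $C^{1,1/2}$ on compact subsets of $\overline U$. Hence $v_j\to v$ in $C^1_{\mathrm{loc}}(\overline U)$. The limit is non-constant, since $|\nabla v_j|$ is bounded away from zero at $F_j^{-1}(x_j)$. The energy density transforms according to
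\begin{equation}\label{eq:density}
\mu_j^2\,L_{\ep_j}(\nabla u_j)\circ F_j=\frac{|\nabla v_j|^2}{2}+\frac1p\Big(\frac{\ep_j}{\mu_j}\Big)^{p-2}\Big((\mu_j^2+|\nabla v_j|^2)^{p/2}-\mu_j^p\Big).
\end{equation}
In particular $v$ has finite Dirichlet energy.

\smallskip
\noindent\textbf{Step 2: $\ep_j/t_j\to0$.}
This is clear in case (I). In the other two cases we use a Pohozaev argument, as in~\cite[Proposition 6.3]{Ch}. Since $v$ is non-constant, \eqref{eq:density} and the energy bound show that $(\ep_j/t_j)^{p-2}$ is bounded. Its limit $\ell$ satisfies $\int_U|\nabla v|^2+\ell|\nabla v|^p<\infty$.

Let $\xi(z)=\zeta(z/R)z$, which is tangent to $\partial U$ in case (III). Apply~\eqref{eq:inner} to $u_j$ and the push-forward of $\xi$ by $F_j$, extended by zero. The differential of this push-forward, conjugated by $dF_j$, equals $d\xi$ plus multiplication by $\xi F_j''/F_j'$, and the latter term tends to zero. Changing variables and letting $j\to\infty$ therefore gives
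\[
\int_U\big(1+\ell|\nabla v|^{p-2}\big)\langle v_{x^i},v_{x^k}\rangle\,\partial_i\xi^k-\Big(\frac{|\nabla v|^2}{2}+\frac\ell p|\nabla v|^p\Big)\Div\xi=0.
\]
As $R\to\infty$, $\partial_i\xi^k\to\delta_{ik}$ boundedly. Hence $(1-\frac2p)\int_U\ell|\nabla v|^p=0$, and so $\ell=0$.

Since $\|\nabla u_j\|_\infty=1/t_j$, it follows that
\begin{equation}\label{eq:a}
a_{\ep_j}(u_j)\to1\quad\text{uniformly on }\overline\bB.
\end{equation}
Thus $v\in C^{1,1/2}_{\mathrm{loc}}(\overline U)$ solves $\Delta v=Hv_{x^1}\times v_{x^2}$ weakly, and satisfies the free boundary condition on $\partial U$. In Fermi coordinates about $\Sigma$, that condition is a homogeneous Neumann condition on two components and a homogeneous Dirichlet condition on the third. Schauder theory shows that $v$ is smooth on $\overline U$.

\smallskip
\noindent\textbf{Step 3: $v$ is $c$-shallow, and case (II) does not occur.}
Let $w\in C_c^\infty(U;\RR^3)$. For large $j$ we have $w_j=w\circ F_j^{-1}\in C_c^\infty(\bB;\RR^3)$. We claim that
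\[
P_{\ep_j,H_j}(u_j;tw_j)\to P_{0,H}(v;tw)\quad\text{in }C^2([-1,1]).
\]
Indeed, the left-hand side equals
\[
P_{0,H_j}(v_j;tw)+\frac1p\int_{\supp w}\Big(\frac{\ep_j}{\mu_j}\Big)^{p-2}\Big[(\mu_j^2+|\nabla v_j+t\nabla w|^2)^{p/2}-(\mu_j^2+|\nabla v_j|^2)^{p/2}\Big].
\]
The first term is a cubic polynomial in $t$ whose coefficients converge to those of $P_{0,H}(v;tw)$. In the second term, the bracket and its first two $t$-derivatives are uniformly bounded, while $\ep_j/\mu_j\to0$ uniformly on $\supp w$ by Step 2. This proves the claim.

All these functions vanish at $t=0$ together with their first derivatives. So if $w$ satisfied~\eqref{eq:descent} for $v$, then $w_j$ would satisfy it for $u_j$ when $j$ is large. Therefore $v$ is $c$-shallow, and Lemma~\ref{lem:sphere} rules out case (II).

In case (I), let $u=v$. In case (III), let $u$ be the composition of $v$ with a M\"obius map from $\bB$ onto $U$. By Lemma~\ref{lem:remove}, it extends smoothly across the boundary point $x_0$ that corresponds to infinity. In both cases $u$ is a non-constant, $c$-shallow $(0,H)$-solution.

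\smallskip
\noindent\textbf{Step 4: The index.}
Suppose that $\delta^2E_{0,H}(u)$ is negative definite on a plane of smooth admissible fields. This form is continuous on $W^{1,2}$. In case (III) we may therefore multiply by a logarithmic cut-off function and assume that the fields vanish near $x_0$. For $\ep=0$ each term of~\eqref{eq:second} is conformally invariant, so we can regard them as fields $\psi$ along $v$ with compact support in $\overline U$.

Extend $\eta$ to a smooth vector field on $\RR^3$, and put
\[
\psi_j=\psi-\langle\psi,\eta(v_j)\rangle\eta(v_j)+\langle\psi,\eta(v)\rangle\eta(v).
\]
The last term vanishes on $\partial U$, so $\psi_j\circ F_j^{-1}$ is a smooth admissible field along $u_j$. Moreover $\psi_j$ depends linearly on $\psi$, is supported in $\supp\psi$, and converges to $\psi$ in $C^1$. By~\eqref{eq:second} and~\eqref{eq:a}, the value of $\delta^2E_{\ep_j,H_j}(u_j)$ on $\psi_j\circ F_j^{-1}$ converges to the value of $\delta^2E_{0,H}(u)$ on $\psi$. Hence $\Ind_{\ep_j,H_j}(u_j)\geq2$ for large $j$, a contradiction.
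\end{proof}

\subsection*{Proof of Theorem~\ref{thm:1}}
Let $\mathcal H\subseteq(0,\infty)$ be the set of full measure given by Proposition~\ref{prop:sequence}. We prove the following more precise statement.
\begin{equation}\label{eq:precise}
\begin{gathered}
\text{For every $H\in\mathcal H$ and $c>\omega_*(H)$, there is a non-constant,}\\
\text{$c$-shallow $(0,H)$-solution of index at most $1$.}
\end{gathered}
\end{equation}
By Proposition~\ref{prop:upper} we may decrease $c$ and assume that $\omega_*(H)<c<\sigma_H$. The solutions $u_j$ of Proposition~\ref{prop:sequence} are $c$-shallow for large $j$, since $\omega_{\ep_j}(H)\to\omega_*(H)$. Proposition~\ref{prop:limit} now gives~\eqref{eq:precise}.\qed

\section{Existence for every $H$ under curvature assumptions}\label{sec:every}
In the next two subsections $u$ is a non-constant solution of~\eqref{eq:cmc}. Its unit normal $\bn$ is defined by $u_{x^1}\times u_{x^2}=\frac12|\nabla u|^2\bn$. It extends smoothly across the branch points, and is tangent to $\Sigma$ along $\partial\bB$; see~\cite[Section 7.1]{Ch}. On $\partial\bB$ we write
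\[
u_r=\lambda\,\eta(u),\qquad\lambda^+=\max\{\lambda,0\}.
\]
By conformality, $\int_{\partial\bB}|\lambda|$ is the length of the boundary curve. The integral $\int_{\partial\bB}\lambda^+$ is the length of the part along which the disk reaches $\Sigma$ from outside $\Omega$.

\subsection{The length of the boundary}
For round $\Sigma$, the computation in part (a) below is the one behind the monotonicity formula of Simon~\cite{Si}.

\begin{lemm}\label{lem:length}
The following estimates hold.
\begin{enumerate}
\item[(a)] If $\Sigma$ is convex with principal curvatures at least $\kappa_0\geq0$, then
\[
\int_{\partial\bB}\lambda^+\leq\max_{0\leq\tau\leq1}\big(H\tau-2\kappa_0\tau^2\big)\cdot D(u).
\]
\item[(b)] If $\Sigma$ has reach $\rho$, then $\displaystyle\int_{\partial\bB}|\lambda|\leq\Big(H+\frac2\rho\Big)D(u)$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $d=\dist(\cdot,\Omega)$ in (a), and $d=\dist(\cdot,\Sigma)$ in (b). We consider $h=G(d\circ u)$, where $G$ is non-decreasing with $G(0)=0$ and $G'(0)=1$. Suppose that $d$ is positive and smooth near $u(x)$, and that there
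\[
\nabla^2d\geq k\,(\mathrm{Id}-\nabla d\otimes\nabla d).
\]
Put $s=\langle\bn,\nabla d(u)\rangle$. The trace of $\mathrm{Id}-\nabla d\otimes\nabla d$ over $\bn^\perp$ is $1+s^2$. So the equation and the conformality of $u$ give
\begin{equation}\label{eq:laplace}
\Delta h\geq\frac{|\nabla u|^2}{2}\Big(HG's+G''(1-s^2)+kG'(1+s^2)\Big).
\end{equation}

In (a), $d$ is smooth outside $\overline\Omega$, and we may take $k=\kappa_0/(1+\kappa_0d)$. Choose $G'(t)=1/(1+\kappa_0t)$, so that $kG'=-G''=\kappa_0(G')^2$. The bracket in~\eqref{eq:laplace} is then $H(G's)+2\kappa_0(G's)^2$. As $|G's|\leq1$, it is at least $-m$, where $m$ is the maximum in (a).

In (b), fix $\rho'<\rho$ and choose $G'(t)=\max\{1-t/\rho',0\}$. Where $0<d<\rho'$ we may take $k=-1/(\rho'-d)$, so that $kG'=G''=-1/\rho'$. There the bracket is at least $-m$, with $m=H+2/\rho'$. The function $h$ is locally $C^{1,1}$ on $\{h>0\}$. It is constant on $\{d\circ u\geq\rho'\}$, so $\Delta h=0$ almost everywhere on that set.

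In both cases, $h$ is continuous on $\overline\bB$ and vanishes on $\partial\bB$, and $-\Delta h\leq\frac m2|\nabla u|^2$ weakly on the open set $\{h>0\}$. Let $z\geq0$ be the solution of
\[
-\Delta z=\frac m2|\nabla u|^2\ \text{ in }\bB,\qquad z=0\ \text{ on }\partial\bB.
\]
The maximum principle on $\{h>0\}$ gives $h\leq z$ on $\overline\bB$. For $x\in\partial\bB$ we have
\[
u(rx)=u(x)-(1-r)\lambda(x)\eta(u(x))+o(1-r)\quad\text{as }r\uparrow1.
\]
So $h(rx)/(1-r)$ tends to $\lambda^+(x)$ in (a), and to $|\lambda(x)|$ in (b). This limit is at most $-z_r(x)$, and $\int_{\partial\bB}(-z_r)=mD(u)$. This proves (a). Letting $\rho'\to\rho$ proves (b).
\end{proof}

\subsection{Uniform energy bound}
We use the following index comparison, which requires neither convexity of $\Sigma$ nor that $u$ map into $\overline\Omega$.

\begin{prop}[{\cite[Proposition 7.1]{Ch}}]\label{prop:comparison}
The index of the quadratic form
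\[
Q(f)=\int_\bB\Big(|\nabla f|^2-\frac{H^2}{4}|\nabla u|^2f^2\Big)+\int_{\partial\bB}\lambda\,A(\bn,\bn)f^2,\qquad f\in C^\infty(\overline\bB),
\]
is at most $\Ind_{0,H}(u)$.
\end{prop}

\begin{prop}\label{prop:area}
Let $\Sigma$ and $H$ be as in one of the three cases of Theorem~\ref{thm:2}, and define accordingly
\[
\vartheta(H)=\begin{cases}
H^2\big(1-\frac{\kappa_1}{4\kappa_0}\big)&\text{in case (a)},\\
H^2-2\kappa_1H+4\kappa_0\kappa_1&\text{in case (b)},\\
H^2-2H/\rho-4/\rho^2&\text{in case (c)}.
\end{cases}
\]
Then $\vartheta(H)>0$. If $\Ind_{0,H}(u)\leq1$, then $D(u)\leq16\pi/\vartheta(H)$.
\end{prop}
\begin{proof}
Positivity is clear in (a). In (b) and (c), the threshold in Theorem~\ref{thm:2} is the larger root of $\vartheta$.

We apply the Hersch trick~\cite{He,LY} as in~\cite[Proposition 7.3]{Ch}. Let $\phi$ be a first eigenfunction of $Q$ with respect to $L^2(\bB)$, chosen positive in $\bB$. By Proposition~\ref{prop:comparison}, $Q(f)\geq0$ whenever $\int_\bB f\phi=0$. Hersch's lemma gives a conformal embedding $\Phi:\overline\bB\to S^2\subseteq\RR^3$ with $\int_\bB\Phi\,\phi=0$. We have $|\Phi|=1$ and $\int_\bB|\nabla\Phi|^2\leq8\pi$. Summing $Q(\Phi^i)\geq0$ over $i=1,2,3$ yields
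\begin{equation}\label{eq:hersch}
\frac{H^2}{2}D(u)\leq8\pi+\int_{\partial\bB}\lambda\,A(\bn,\bn).
\end{equation}

If $\Sigma$ is convex, then $\lambda A(\bn,\bn)\leq\kappa_1\lambda^+$, and we use Lemma~\ref{lem:length}(a). In case (a), the maximum there is at most $H^2/(8\kappa_0)$. In case (b) we have $H>\kappa_1\geq4\kappa_0$, so the maximum is attained at $\tau=1$ and equals $H-2\kappa_0$. In case (c) we have $\lambda A(\bn,\bn)\leq|\lambda|/\rho$, and we use Lemma~\ref{lem:length}(b). In each case~\eqref{eq:hersch} becomes $\frac12\vartheta(H)D(u)\leq8\pi$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:2}}
Let $H$ lie in one of the stated ranges. By Proposition~\ref{prop:upper} we can fix $c$ with $\omega_*(H)<c<\sigma_H$. Choose $H_j\in\mathcal H$ decreasing to $H$. By~\eqref{eq:monotone}, $\omega_*(H_j)<c$ for large $j$. So~\eqref{eq:precise} provides non-constant, $c$-shallow $(0,H_j)$-solutions $u_j$ of index at most $1$. Each $H_j$ lies in the same range as $H$, and Proposition~\ref{prop:area} gives
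\[
\limsup_{j\to\infty}D(u_j)\leq\frac{16\pi}{\vartheta(H)}<\infty.
\]
Proposition~\ref{prop:limit}, with $\ep_j=0$, now yields a non-constant solution of~\eqref{eq:cmc} with index at most $1$.\qed

\end{document}
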